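\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\title{A short proof of the classification of orientably-regular\\ embeddings of complete multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\"urki, Pavl\'ikov\'a and \v Sir\'a\v n classified the orientably-regular embeddings of complete multigraphs on $r\ge5$ vertices. We give a short, self-contained proof. It rests on the fact that four or more pairwise intersecting edges of a simple graph form a star. Applied to induced characters, this shows that a vertex stabiliser has a normal complement, and the maps can then be read off. The proof uses no group presentations and no Schur multipliers, and it does not assume the James--Jones classification for simple complete graphs.
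\end{abstract}

\section{Introduction}

Let $K_r^{(t)}$ be the graph on $r$ vertices in which any two distinct vertices are joined by exactly $t$ edges. A \emph{map} is a cellular embedding of a finite connected graph in a closed oriented surface. It is \emph{orientably-regular} if its orientation-preserving automorphisms act transitively on the arcs (directed edges). As in \cite{GPS,JJ}, isomorphisms of maps preserve orientation. We write $\varphi$ for Euler's function.

\begin{theorem}[Gy\"urki, Pavl\'ikov\'a and \v Sir\'a\v n {\cite[Theorem 1]{GPS}}]\label{main}
Let $r\ge5$ and $t\ge1$. Then $K_r^{(t)}$ has an orientably-regular embedding if and only if $r$ is a prime power, with $t$ odd if $r$ is odd. If $r=p^k$ with $p$ prime, the number of such embeddings, up to isomorphism, is $\varphi(r-1)/k$ when $t$ is odd, and $2\varphi(r-1)/k$ when $r$ and $t$ are both even.
\end{theorem}

\paragraph{Previous work.}
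For $t=1$, Biggs \cite{Biggs} showed that embeddings exist exactly when $r$ is a prime power, and James and Jones \cite{JJ} classified them. Jones \cite[\S5]{Jones} considered multiple edges in the wider setting of vertex-primitive maps. He showed that, with more than two vertices, the kernel of the action on vertices is central. He also gave an upper bound on the number of maps and constructed examples from semidirect products.

The only complete proof of Theorem~\ref{main} known to us is that of \cite{GPS}. It has four ingredients:
\begin{enumerate}
\item the James--Jones classification, which makes the automorphism group a central extension of $\mathrm{AGL}(1,r)$;
\item a theorem of Schur and the triviality of the Schur multiplier of $\mathrm{AGL}(1,r)$ for $r\ne4$, both quoted, which give a normal complement to the vertex stabiliser;
\item a presentation of $\mathrm{AGL}(1,r)$, verified by the Reidemeister--Schreier method;
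\item a lift of this presentation with $k+2$ unknown exponents, which are determined case by case.
\end{enumerate}

\paragraph{What is new.}
Our contribution is a proof that needs none of these four ingredients. Lemma~\ref{split} obtains the normal complement directly from $2$-transitivity, by one inner product calculation, before $r$ is even known to be a prime power. This replaces the first two. The last two are replaced by squaring one element of a semidirect product. All $r\ge5$ and $t\ge1$, including $t=1$, are treated together, and parity enters only in the final count.

Besides elementary facts about finite groups and fields, we use only character orthogonality, Frobenius reciprocity, and the standard description of maps by generating pairs.

Finding normal subgroups from inner products of induced characters is a classical method, going back to Frobenius and to the exceptional characters of Brauer and Suzuki; see \cite[Chapter 7]{Isaacs}. Induced characters with two constituents also appear in the theory of doubly transitive lines \cite{DK,IM}. The passage from the normal complement to a finite field is standard, and the groups $G_\xi$ below occur in \cite{GPS,Jones}. We prove everything that we need about them.

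\section{The normal complement}

\begin{lemma}\label{split}
Let a finite group $G$ act $2$-transitively, not necessarily faithfully, on $r\ge5$ points, with cyclic point stabiliser $Y$. Then $G=K\rtimes Y$ for some normal subgroup $K$ of order $r$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action. The group $Y$ is abelian and transitive on the other $r-1$ points, so an element of $Y$ that fixes one of them fixes them all. Thus $|Y:N|=r-1$, and each element of $Y\setminus N$ fixes exactly one point. The conjugates of $Y$ generate $G$, since the subgroup they generate is transitive and contains $Y$. Each of them is abelian and contains $N$, so $N$ is central in $G$.

Choose a faithful linear character $\lambda$ of $Y$. Let $\lambda_1=\lambda,\lambda_2,\dots,\lambda_{r-1}$ be its products with the $r-1$ linear characters of $Y/N$. Their sum equals $(r-1)\lambda$ on $N$ and vanishes on $Y\setminus N$. Put $\theta_i=\operatorname{Ind}_Y^G\lambda_i$, a character of degree $r$. For $g\in Y$, the first paragraph gives
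\[
\theta_i(g)=\sum_{hY:\ ghY=hY}\lambda_i(h^{-1}gh)=
\begin{cases}
r\lambda(g)&\text{if }g\in N,\\
\lambda_i(g)&\text{if }g\notin N.
\end{cases}
\]
Hence $\theta_i|_Y=\lambda_i+(\lambda_1+\dots+\lambda_{r-1})$, and by Frobenius reciprocity
\[
\langle\theta_i,\theta_j\rangle_G=\langle\theta_i|_Y,\lambda_j\rangle_Y=
\begin{cases}
2&\text{if }i=j,\\
1&\text{if }i\ne j.
\end{cases}
\]

So each $\theta_i$ is a sum of two distinct irreducible characters. Regard it as an edge joining them. Any two of these $r-1$ edges have exactly one common end. Write $\theta_1=\psi+\chi$ and $\theta_2=\psi+\chi'$. An edge missing $\psi$ would have to be $\chi+\chi'$, completing a triangle, and no fourth edge could meet all three sides of this triangle. Since $r-1\ge4$, every $\theta_i$ therefore contains $\psi$.

By reciprocity, $\psi|_Y$ contains every $\lambda_i$, so $\psi(1)\ge r-1$. As $\psi(1)+\chi(1)=r$, the character $\chi$ is linear, and reciprocity gives $\chi|_Y=\lambda$. Thus $\chi\colon G\to\mathbb C^\times$ is a homomorphism that is injective on $Y$. Also $\chi(G)=\chi(Y)$, because the conjugates of $Y$ generate $G$. So $K=\ker\chi$ satisfies $K\cap Y=1$ and $KY=G$.
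\end{proof}

\section{Proof of Theorem~\ref{main}}

We use the standard description of orientably-regular maps \cite{JS}. Their isomorphism classes correspond bijectively to the isomorphism classes of triples $(G,y,z)$, where $G$ is a finite group generated by an element $y$ and an involution $z$. An isomorphism of triples is a group isomorphism that matches the two named generators. Here $G$ is the orientation-preserving automorphism group, $y$ is the one-step rotation about a vertex, and $z$ reverses an edge at that vertex. The vertices are the left cosets of $Y=\langle y\rangle$, and the valency is $|Y|$.

Fix $r\ge5$ and $t\ge1$, and put $n=(r-1)t$. The underlying graph is $K_r^{(t)}$ if and only if
\begin{equation}\label{complete}
|Y|=n,\qquad |G:Y|=r,\qquad G\text{ is $2$-transitive on }G/Y.
\end{equation}
Necessity follows from arc-transitivity. Conversely, a connected arc-transitive graph with more than one vertex has no loops, and by $2$-transitivity all pairs of vertices are joined by the same number of edges, namely $n/(r-1)=t$.

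\paragraph{Step 1: construction.}
Let $F$ be a field of order $r$ and $\xi$ a generator of $F^\times$. Let $G_\xi=F\rtimes\Z_n$, with multiplication
\[
(a,i)(b,j)=(a+\xi^ib,\ i+j).
\]
For $s\in\Z_n$ put $y=(0,1)$ and $z=(1,s)$. Since $z^2=(1+\xi^s,2s)$, the element $z$ is an involution if and only if
\begin{equation}\label{inv}
2s=0\ \text{ in }\Z_n\qquad\text{and}\qquad \xi^s=-1.
\end{equation}
The elements $y$ and $z$ generate $G_\xi$, because $y^i(zy^{-s})y^{-i}=(\xi^i,0)$. The group $G_\xi$ acts $2$-transitively on $F$ by $(a,i)\colon v\mapsto a+\xi^iv$, and the stabiliser of $0$ is $\langle y\rangle$. So \eqref{complete} holds, and each solution $s$ of \eqref{inv} gives an orientably-regular embedding $\M(\xi,s)$ of $K_r^{(t)}$.

\paragraph{Step 2: there are no other embeddings.}
Let $(G,y,z)$ satisfy \eqref{complete}. By Lemma~\ref{split}, $G=K\rtimes Y$. Write $z=ey^s$ with $e\in K$ and $s\in\Z_n$. Then $e\ne1$, since $G\ne Y$.

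The bijection $K\to G/Y$, $a\mapsto aY$, carries conjugation by $Y$ to the action of $Y$ on vertices. So $Y$ is transitive on $K\setminus\{1\}$. All non-identity elements of $K$ therefore have the same order, which must be a prime $p$, and so $r=p^k$ for some $k$. The centre of the $p$-group $K$ is non-trivial and $Y$-invariant, hence is all of $K$. Thus $K$ is a vector space over $\F_p$.

Let $\xi$ be the linear map $a\mapsto yay^{-1}$ of $K$, and let $F=\F_p[\xi]$, a commutative subring of $\operatorname{End}(K)$. The additive map $F\to K$, $f\mapsto f(e)$, is surjective, because every non-zero vector has the form $\xi^i(e)$. It is injective, because if $f$ kills $e$ then it kills every $\xi^i(e)$. Hence $F$ consists of $0$ and the powers of $\xi$. So $F$ is a field of order $r$, and $\xi$ generates $F^\times$.

Now $(f,i)\mapsto f(e)y^i$ is an isomorphism $G_\xi\to G$ taking $(0,1)$ to $y$ and $(1,s)$ to $z$. As $z$ is an involution, \eqref{inv} holds, and our map is $\M(\xi,s)$.

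\paragraph{Step 3: isomorphisms.}
Fields of order $r=p^k$ are isomorphic, so we may take $F=\F_r$ throughout. We claim that $\M(\xi,s)\cong\M(\xi',s')$ if and only if $s=s'$ and $\xi,\xi'$ have the same minimal polynomial over $\F_p$.

The commutator subgroup of $G_\xi$ is $F\times\{0\}$: the quotient by this subgroup is cyclic, and $y(a,0)y^{-1}(a,0)^{-1}=((\xi-1)a,0)$ with $\xi\ne1$. An isomorphism of triples therefore induces an automorphism of $\Z_n$. This fixes $1$ and sends $s$ to $s'$, so $s=s'$. The isomorphism also restricts to an $\F_p$-linear bijection $\alpha\colon F\to F$ with $\alpha(\xi a)=\xi'\alpha(a)$, so $\xi$ and $\xi'$ have the same minimal polynomial. Conversely, if the minimal polynomials agree, some field automorphism $\sigma$ takes $\xi$ to $\xi'$. When $s=s'$, the map $(a,i)\mapsto(\sigma(a),i)$ is then an isomorphism of triples.

\paragraph{Step 4: counting.}
There are $\varphi(r-1)$ generators of $\F_r^\times$. The minimal polynomial of each has $k$ distinct roots, all of them generators, so there are $\varphi(r-1)/k$ such polynomials. It remains to count the solutions $s$ of \eqref{inv}.
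\begin{itemize}
\item If $r$ is odd, then $s=0$ fails, and $s=n/2$ gives $\xi^s=(\xi^{(r-1)/2})^t=(-1)^t$. There is one solution for odd $t$ and none for even $t$.
\item If $r$ is even, then $2s=0$ gives $(\xi^s)^2=1$, so $\xi^s=1=-1$ automatically. There are $\gcd(2,n)$ solutions: one for odd $t$ and two for even $t$.
\end{itemize}
This proves Theorem~\ref{main}.\qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}. In \cite{GPS} the theorem is refined by describing the automorphism groups as central extensions and by presentations, and by determining the face lengths. Such descriptions follow quickly from the model $\M(\xi,s)$.

\begin{corollary}
Let $G$ be the orientation-preserving automorphism group of $\M(\xi,s)$, where $r=p^k\ge5$ and $s$ is taken to be the integer $0$ or $n/2$. Let $X^k+a_{k-1}X^{k-1}+\dots+a_0$ be the minimal polynomial of $\xi$, with $0\le a_i<p$.
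\begin{enumerate}
\item[(a)] $G\cong C_p^k\rtimes C_n$ is a central extension of $\mathrm{AGL}(1,r)$ by $\langle y^{r-1}\rangle\cong C_t$.
\item[(b)] With $e_i$ standing for $y^i(zy^{-s})y^{-i}$,
\[
G=\bigl\langle\, y,z \bigm| y^n,\ \ e_0^p,\ \ [e_0,e_i]\ (1\le i<k),\ \ e_ke_{k-1}^{a_{k-1}}\cdots e_0^{a_0}\,\bigr\rangle .
\]
\item[(c)] The faces have length $n$ if $s$ is even, and $n/2$ if $s$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The action in Step 1 has image $\mathrm{AGL}(1,r)$ and central kernel $\langle y^{r-1}\rangle$.

(b) The relations hold in $G_\xi$, where $e_i=(\xi^i,0)$. In the presented group, conjugating the relations by powers of $y$ shows that $E=\langle e_0,\dots,e_{k-1}\rangle$ is abelian of order at most $p^k$. By the last relation, $y$ normalises $E$. So the presented group equals $E\langle y\rangle$ and has order at most $rn=|G_\xi|$.

(c) The face length is the order of $zy^{-1}=(1,s-1)$. This element acts on $F$ as $v\mapsto1-\xi^{-1}v$, which has a fixed point because $\xi\ne-1$. It is therefore conjugate to a power of $y$, which must be $y^{s-1}$ since conjugation preserves the second coordinate. Its order is $n/\gcd(n,s-1)$. As $s\in\{0,n/2\}$, this greatest common divisor is $1$ for even $s$ and $2$ for odd $s$.
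\end{proof}

\paragraph{Why $r=4$ is exceptional.}
With $r-1=3$ edges, the triangle excluded in Lemma~\ref{split} can occur. The group $\mathrm{SL}(2,3)$ acts $2$-transitively on the four points of the projective line over $\F_3$, with stabiliser $C_6$, and has no normal subgroup of order $4$. Here $\theta_1,\theta_2,\theta_3$ are the pairwise sums of its three irreducible characters of degree $2$.

\begin{thebibliography}{9}

\bibitem{Biggs} N. L. Biggs, Classification of complete maps on orientable surfaces, \emph{Rend. Mat.} (6) \textbf{4} (1971), 645--655.

\bibitem{DK} U. Dempwolff and W. M. Kantor, On 2-transitive sets of equiangular lines, arXiv:2204.00724.

\bibitem{GPS} \v S. Gy\"urki, S. Pavl\'ikov\'a and J. \v Sir\'a\v n, Orientably-regular embeddings of complete multigraphs, arXiv:2311.09666.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

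\bibitem{IM} J. W. Iverson and D. G. Mixon, Doubly transitive lines I: Higman pairs and roux, arXiv:1806.09037.

\bibitem{JJ} L. D. James and G. A. Jones, Regular orientable imbeddings of complete graphs, \emph{J. Combin. Theory Ser. B} \textbf{39} (1985), 353--367.

\bibitem{Jones} G. A. Jones, Characterisations and Galois conjugacy of generalised Paley maps, arXiv:1006.0514.

\bibitem{JS} G. A. Jones and D. Singerman, Theory of maps on orientable surfaces, \emph{Proc. London Math. Soc.} (3) \textbf{37} (1978), 273--307.

\end{thebibliography}

\end{document}
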